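\documentclass[amsmath,amssymb,prl,onecolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Fermionization and Vanishing Condensate Fraction on Lattices with Polygonal Moats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hard-core bosons on frustrated lattices whose lowest band is minimal along a closed polygon, or on a polyhedron, in the reciprocal space. Examples are found on the checkerboard, kagome and three-dimensional octahedral lattices. We prove that at small filling $\nu$ the ground state energy coincides, to leading order, with that of free fermions on the same lattice. We also prove that the condensate fraction, fragmented condensates included, is bounded by a positive power of $\nu$. The thermodynamic limit is taken first, and no hopping amplitude is assumed small. The proof rests on an exact operator identity, which gives a lower bound on the energy at every filling.
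\end{abstract}

\maketitle

In two or more dimensions, repulsion between bosons usually depletes the zero-temperature Bose-Einstein condensate (BEC) without removing it. This is a theorem for hard-core bosons on half-filled unfrustrated lattices \cite{KLS}. For the dilute gas of hard spheres, a recent preprint reports a condensate fraction bounded from below uniformly in the density \cite{spheres}. One dimension is different: impenetrable bosons have the energy of free fermions \cite{Girardeau} and do not condense \cite{Lenard}.

Sedrakyan, Glazman and Kamenev \cite{SGK} proposed that frustration can bring the latter behavior to two dimensions. If the band minimum is a closed contour, called a moat, fermions at filling $\nu$ have energy of order $\nu^2$ per particle, far below that of a simple condensate. A Chern-Simons transformation, treated in the mean-field approximation, then led them to a non-condensed state of composite fermions. Subsequent variational work assigned it the energy $\nu^2\ln^2\nu$ \cite{Floquet,Wei}. Its competitors include fragmented condensates and crystals with energy $\nu^{4/3}$ \cite{GLG,Berg}, Bose metals \cite{metal} and supersolids \cite{Stoof}. These studies rely on trial states and effective field theories, which cannot exclude a condensed state of still lower energy. We know of no frustrated moat lattice for which fermionization, or the loss of the condensate, has been proved.

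Here we prove both, in the dilute limit, for a family of lattices whose moats are made of straight lines or planes. The ground state energy per particle, counted from the band bottom, is
\be
E_{GS}=\frac{\pi^2}{3}\,t_*\,\nu^2\left[1+O(\nu^{1/5})\right],
\label{eq-energy}
\ee
with $t_*$ given in Eq.~(\ref{eq-tstar}) below. The leading term, including its coefficient, is that of free fermions on the same lattice. To describe condensation, let $\gamma_i$ be the eigenvalues of the one-body density matrix $\langle b_x^\dagger b_y\rangle$ \cite{PO}. Then $N_\Lambda=\sum_{\gamma_i>\Lambda}\gamma_i$ counts those of the $N$ bosons that reside in orbitals with occupation above $\Lambda$. We show that in every ground state, for any $0<\theta<1/8$,
\be
\frac{N_\Lambda}{N}\le C\left(\nu^{1/5}+\Lambda^{-1}\right)^{\theta}.
\label{eq-fraction}
\ee
Sending $\Lambda\to\infty$ after the thermodynamic limit bounds the condensate fraction by $C\nu^{\theta/5}$, however the condensate may be fragmented. In the dilute limit, therefore, almost all bosons sit in orbitals with occupation of order one. Equation~(\ref{eq-fraction}) does not assert that the condensate fraction is exactly zero at fixed $\nu$. The curved moats of the honeycomb lattice \cite{SGK} are outside our family.

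To construct the lattices, take pairwise non-parallel vectors ${\bf a}_1,\ldots,{\bf a}_m$ of a Bravais lattice, whose points ${\bf r}$ we call junctions. Place a site, with a hard-core boson operator $b$, in the middle of each link from ${\bf r}$ to ${\bf r}+{\bf a}_\alpha$. The Hamiltonian is
\be
H=\sum_{\bf r}\Big[t_2\sum_\alpha A^\dagger_{{\bf r}\alpha}A_{{\bf r}\alpha}
+t_1\sum_{\alpha\ne\beta}A^\dagger_{{\bf r}\alpha}A_{{\bf r}\beta}\Big],
\qquad
A_{{\bf r}\alpha}=b_{{\bf r}+{\bf a}_\alpha/2}+b_{{\bf r}-{\bf a}_\alpha/2},
\label{eq-lattice}
\ee
with any $0\le t_1<t_2$. Apart from the constant $2t_2N$ it contains only hopping: $t_2$ along straight wires, and $t_1$ between wires that cross. For the square Bravais lattice ($m=2$) this is the checkerboard lattice with nearest and next-nearest hopping. The triangular one ($m=3$) gives the kagome lattice, with $t_1$ between first and second neighbors and $t_2$ across the hexagons. The cubic one ($m=3$) gives corner-sharing octahedra.

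The Bloch Hamiltonian is $\hat H_{\bf k}=D_{\bf k}MD_{\bf k}$. Here $D_{\bf k}$ is diagonal with entries $2\cos({\bf k}\cdot{\bf a}_\alpha/2)$, and the positive matrix $M$ has $t_2$ on the diagonal and $t_1$ elsewhere. The lowest band thus vanishes exactly where ${\bf k}\cdot{\bf a}_\alpha=\pi$ (mod $2\pi$) for some $\alpha$. In the three examples the moat around the $\Gamma$ point is a square, a hexagon and the surface of a cube. At $t_1=t_2$ the band becomes flat. Inverting $M$ gives $M=t_*(1+F)^{-1}$, where $F$ has zero diagonal and
\be
t_*=\frac{(t_2-t_1)\,[t_2+(m-1)t_1]}{t_2+(m-2)t_1},\qquad
F_{\alpha\ne\beta}=-\frac{t_1}{t_2+(m-2)t_1}.
\label{eq-tstar}
\ee
Note that $\|F\|<1$ throughout the range $0\le t_1<t_2$.

Near one face of the moat $\hat H_{\bf k}^{-1}$ is dominated by a single diagonal entry, so the dispersion is $t_*({\bf k}\cdot{\bf a}_\alpha-\pi)^2$. The intersections of faces carry a vanishing share of the low-energy states, because $\hat H_{\bf k}\ge(t_2-t_1)D_{\bf k}^2$. Dilute free fermions therefore fill the strips $|{\bf k}\cdot{\bf a}_\alpha-\pi|<\pi\nu$, and their energy is the leading term of Eq.~(\ref{eq-energy}).

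The idea that frustration decouples crossing chains is due to work on the Heisenberg model \cite{SSL} and on sliding Luttinger liquids \cite{MKL}. A related dimensional reduction was discussed for dilute magnons \cite{JZ,Batista}. In our problem, however, the coupling between wires changes the energy by a finite factor even as $\nu\to0$. Moreover, near the corners of the moat a particle shared by crossing wires has less energy than the one-wire dispersion allows. A condensate could exploit this. The main task is to show that it gains nothing.

The proof does not use periodicity, so we state the results for a general network. A wire with sites $x=1,\ldots,L$, where $L\ge0$, has bonds $e=\frac12,\ldots,L+\frac12$. The bonds of all wires are grouped into junctions. Each junction contains at most $m$ bonds, all from different wires, and two wires share at most one junction. We take
\be
H=t_*\sum_{e,e'}A_e^\dagger\left[(1+F)^{-1}\right]_{ee'}A_{e'},\qquad
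A_e=b_{e+1/2}-b_{e-1/2},
\label{eq-network}
\ee
omitting the operators of absent sites. The Hermitian matrix $F$ connects only distinct bonds of one junction, and $\|F\|\le\phi<1$. It may be complex and may vary from junction to junction. The model (\ref{eq-lattice}) in a box with open boundaries takes this form once the sign of $b$ is reversed on every other site of each wire.

With $V$ sites and $W$ wires, the thermodynamic limit means $W/V\to0$ and $N/V\to\nu$. Inequalities between intensive quantities refer to lower or upper limits at fixed $\nu$ and $\Lambda$. The constants $C$ depend only on $m$, $\phi$ and $\theta$. We prove three statements. First, for all $0<\nu<1$,
\be
E_{GS}\ge 2t_*\left(1-\frac{\sin\pi\nu}{\pi\nu}\right).
\label{eq-lower}
\ee
Second, for small $\nu$,
\be
E_{GS}\le\frac{\pi^2}{3}\,t_*\nu^2\left(1+C\nu^{1/5}\right).
\label{eq-upper}
\ee
Third, for any state, pure or mixed, and any $\delta\ge\nu^2$,
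\be
\frac{\langle H\rangle}{N}\le\frac{\pi^2}{3}\,t_*\nu^2(1+\delta)
\quad\Longrightarrow\quad
\frac{N_\Lambda}{N}\le C\left(\delta+\Lambda^{-1}\right)^\theta .
\label{eq-general}
\ee
Together they give Eqs.~(\ref{eq-energy}) and (\ref{eq-fraction}).

We begin with the lower bound (\ref{eq-lower}). Let $\Psi$ be any normalized state with mean particle number $N$; mixed states are included by purification. Extend each wire to an infinite line by adding empty sites. Apply the Jordan-Wigner transformation \cite{LSM} to each line separately, so that operators of different wires still \emph{commute}. Thus $b_x=(-1)^{N_{<x}}c_x$, where $N_{<x}$ counts the particles to the left of $x$ on the same wire. In terms of the string $S_e=(-1)^{N_{<e}}$,
\be
A_e=S_e\,(c_{e+1/2}-c_{e-1/2}),\qquad c_xS_e=\sgn(x-e)\,S_ec_x .
\label{eq-JW}
\ee
Let $\varepsilon_k=2-2\cos k$, $k_F=\pi\nu$ and $\varepsilon_F=\varepsilon_{k_F}$.

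The central step is to split $A_e$ into a part that removes a fermion outside the Fermi sea and a part that removes one inside, with the string on \emph{opposite sides} in the two parts. This is a Wiener-Hopf problem, of a kind familiar from string correlation functions \cite{McCoy}. It is solved by the function
\be
w(z)=z^{-1/2}\sqrt{1-ze^{ik_F}}\,\sqrt{1-ze^{-ik_F}}=\sum_{j\in\mathbb Z+1/2}w_jz^j .
\ee
Its coefficients are real and absolutely summable. They vanish for $j<-\frac12$, while $w_{-1/2}=1$ and $w_{1/2}=-\cos k_F$. Set $u_j=(w_{-j}-w_j)/2$ and $v_j=(w_{-j}+w_j)/2$. Substitution gives $u_j+v_j\sgn j=\delta_{j,1/2}-\delta_{j,-1/2}$. By Eq.~(\ref{eq-JW}) we obtain the identity
\be
A_e=S_eP_e+R_eS_e,\qquad P_e=\sum_ju_jc_{e+j},\qquad R_e=\sum_jv_jc_{e+j}.
\label{eq-identity}
\ee
On the unit circle $w(e^{ik})^2=\varepsilon_F-\varepsilon_k$, so $w$ is real inside the Fermi sea and imaginary outside. The Fourier transforms $\hat u=-i\,{\rm Im}\,w$ and $\hat v={\rm Re}\,w$ therefore obey
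\be
|\hat u_k|^2=(\varepsilon_k-\varepsilon_F)_+,\qquad |\hat v_k|^2=(\varepsilon_F-\varepsilon_k)_+ ,
\label{eq-uv}
\ee
where $(\cdot)_+$ is the positive part.

Introduce the fermion momentum distribution and the energy of holes in the sea,
\be
n_k=\frac1V\sum_{\rm wires}\Big\|\sum_{x=1}^Le^{-ikx}c_x\Psi\Big\|^2,\qquad
\Delta=\int_k(\varepsilon_F-\varepsilon_k)_+(1-n_k),
\ee
where $\int_k=\int_{-\pi}^{\pi}dk/2\pi$. One has $0\le n_k\le1$ and $\int_kn_k=N/V$. Put $Y_e=R_eS_e$. Let $\mathsf A$, $\mathsf Y$ and $\bar{\mathsf Y}$ be the columns with entries $A_e\Psi$, $Y_e\Psi$ and $Y_e^\dagger\Psi$, where $e$ runs over the bonds of the original network. Equations (\ref{eq-JW}), (\ref{eq-identity}) and (\ref{eq-uv}) with Parseval's formula give
\be
\|\mathsf A\|^2=V\!\int_k\varepsilon_kn_k,\qquad
\|\mathsf A-\mathsf Y\|^2\le V\!\int_k(\varepsilon_k-\varepsilon_F)_+n_k,\qquad
\|\bar{\mathsf Y}\|^2=V\Delta+o(V).
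\label{eq-norms}
\ee
For the last relation we used $\|Y_e^\dagger\Psi\|^2=\sum_jv_j^2-\|R_e\Psi\|^2$ and extended the sum of $\|R_e\Psi\|^2$ to the infinite lines. Since $\Psi$ has particles only on the original sites, the added bonds contribute at most
\be
\sum_jv_j^2\min(|j|W,V)=o(V),
\label{eq-edge}
\ee
by dominated convergence.

Now complete the square. From $\|(1+F)^{-1/2}\mathsf A-(1+F)^{1/2}\mathsf Y\|^2\ge0$ we get
\be
\langle H\rangle/t_*\ge\|\mathsf A\|^2-\|\mathsf A-\mathsf Y\|^2-\langle\mathsf Y|F|\mathsf Y\rangle .
\label{eq-square}
\ee
The matrix $F$ connects different wires only, and there $Y_e^\dagger$ commutes with $Y_{e'}$. Hence
\be
\langle\mathsf Y|F|\mathsf Y\rangle=\langle\bar{\mathsf Y}|F^{T}|\bar{\mathsf Y}\rangle\le\phi\,\|\bar{\mathsf Y}\|^2 .
\ee
Coherence between the wires can thus gain at most the fraction $\phi$ of the energy spent on holes. Inserting Eq.~(\ref{eq-norms}), and using $\varepsilon_k-(\varepsilon_k-\varepsilon_F)_+=\varepsilon_F-(\varepsilon_F-\varepsilon_k)_+$, we find
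\be
\frac{\langle H\rangle}{t_*V}\ge\int_{-k_F}^{k_F}\frac{dk}{2\pi}\,\varepsilon_k+(1-\phi)\,\Delta-o(1).
\label{eq-master}
\ee
The integral equals $2\nu-(2/\pi)\sin\pi\nu$, and $\Delta\ge0$. This proves Eq.~(\ref{eq-lower}).

For the upper bound (\ref{eq-upper}) we start from decoupled wires and let each particle spread slightly onto the wires it crosses. Put $\ell=\lceil\nu^{-1/5}\rceil$ and $s=\lceil\ell/\nu\rceil-1$, and keep the sites $x=s,2s,\ldots$ of every wire empty. This cuts the wire into full segments, with $s-1$ sites and $s$ bonds each, and one shorter segment, which we leave empty. Each $A_e$ now acts on a single segment. Since $\ell/s>\nu$, the $N$ particles can be distributed with at most $\ell$ in each full segment. Let $\Omega$ be the product of the ground states of $\sum_eA_e^\dagger A_e$ on the segments. These are Slater determinants of the orbitals $(2/s)^{1/2}\sin(\pi nx/s)$ with $n\le\ell$, so
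\be
\sum_e\|A_e\Omega\|^2\le\frac{\pi^2(\ell+1)^2}{3s^2}\,N\le\frac{\pi^2}{3}\,\nu^2N\,(1+C/\ell).
\label{eq-Omega}
\ee
We also need the local bounds
\be
\|b_x\Omega\|\le C\nu^{1/2},\quad \|A_e\Omega\|\le C\nu^{3/2},\quad
\|A_e^2\Omega\|\le C\nu^2,\quad \|A_eA_{e'}\Omega\|\le C\nu^3\ \ (e\ne e').
\label{eq-local}
\ee
To obtain them, move the strings to the left. Each fermion annihilator acting on a Slater determinant may be replaced by its projection on the occupied orbitals. The projection has norm $O(\nu^{1/2})$ for one site and $O(\nu^{3/2})$ for the difference of two adjacent sites. The string $S_{e'}$ turns the difference on bond $e$ into a sum only if $e=e'$.

Call a bond regular if it belongs to a full segment that contains the $2\ell$ sites nearest to the bond. For a regular bond define
\be
B_e^\dagger=\sum_{|j|<\ell}\left(\frac{\sgn j}{2}-\frac{j}{2\ell+1}\right)b^\dagger_{e+j},
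\ee
and let $B_e=0$ otherwise. From $[b_x,b_x^\dagger]=1-2b_x^\dagger b_x$ and Eq.~(\ref{eq-local}) we find, for regular $e'$,
\be
\|B_{e'}\|\le\ell,\qquad \|B_{e'}^\dagger\Omega\|^2\le\ell+C\ell^2\nu\le C\ell,\qquad
[A_e,B_{e'}^\dagger]=\delta_{ee'}+Q_{ee'} .
\ee
The operator $Q_{ee'}$ vanishes unless $e$ is on the segment of $e'$ and $|e-e'|\le\ell$. In that case it equals $-1/(2\ell+1)$ plus a combination of two site occupation numbers, with coefficients of modulus at most one. Hence $\|Q_{ee'}\Omega\|\le C/\ell$.

For each ordered pair $p=(e',e'')$ of distinct bonds in one junction, let $\mathcal P_p$ project the two segments involved onto their states in $\Omega$. Define
\be
T_p=F_{e'e''}B_{e'}^\dagger A_{e''},\qquad Z_p=T_p\mathcal P_p-\mathcal P_pT_p^\dagger,\qquad Z=\sum_pZ_p .
\ee
Our trial state is $e^Z\Omega$, a rotation of the Schrieffer-Wolff type \cite{SW}. It is normalized and has $N$ particles. Since $T_p$ moves a particle between segments, $Z_p\Omega=T_p\Omega$. A segment takes part in at most $2ms$ pairs, and the sum of $\|Z_p\|$ over them is at most
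\be
Cs\,\ell^{1/2}\nu^{3/2}\le C\nu^{1/5}.
\label{eq-small}
\ee

Fix a bond $e$ and write $Z=Z'+Z''$, where $Z'=\sum_p'Z_p$ contains the pairs that involve the segment of $e$. To first order in $Z'$ we need
\be
A_eT_p\Omega=F_{e'e''}\left(\delta_{ee'}A_{e''}+Q_{ee'}A_{e''}+B_{e'}^\dagger A_eA_{e''}\right)\Omega
\label{eq-three}
\ee
for regular $e'$. The second term is nonzero for $O(\ell)$ pairs and has norm $O(\nu^{3/2}/\ell)$. These vectors are mutually orthogonal: two wires meet at most once, so each vector lacks a particle on a different wire. Their sum thus has norm $O(\nu^{3/2}\ell^{-1/2})=O(\nu^{8/5})$. The norms of the third terms add up to at most $C\ell(s\nu^3+\nu^2)\le C\nu^{8/5}$. Consequently, for regular $e$,
\be
A_e(1+Z')\Omega=\sum_{e'}(1+F)_{ee'}A_{e'}\Omega+r_e,\qquad
\|r_e\|\le C\nu^{8/5},\qquad r_e\perp A_e\Omega .
\label{eq-first}
\ee
The orthogonality again follows by counting particles on the wires. For any $e$, regular or not, the same estimates give
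\be
{\sum_p}'\|A_eZ_p\|\le{\sum_p}'\big(\|A_eT_p\Omega\|+\|A_e\Omega\|\,\|T_p\Omega\|\big)\le C\nu^{3/2}.
\label{eq-sum}
\ee

The higher orders are controlled uniformly in the volume by $U_t=e^{-tZ''}e^{tZ}$. It obeys $\|U_t-1\|\le\|Z'\|\le C\nu^{1/5}$ for $0\le t\le1$. As $A_e$ commutes with $Z''$,
\be
e^{-Z}A_ee^Z\Omega=U_1^\dagger A_eU_1\Omega
=U_1^\dagger\Big[A_e\Omega+{\sum_p}'\int_0^1dt\;e^{-tZ''}A_eZ_p\,e^{tZ''}\,U_t\Omega\Big].
\ee
The operator $A_eZ_p$ acts on two segments only. By Eq.~(\ref{eq-small}), conjugation with $e^{tZ''}$ changes it by at most $C\nu^{1/5}\|A_eZ_p\|$. Dropping this conjugation, replacing $U_t$ and $U_1^\dagger$ by unity, and using Eq.~(\ref{eq-sum}), we obtain
\be
\big\|e^{-Z}A_ee^Z\Omega-A_e(1+Z')\Omega\big\|\le C\nu^{17/10}.
\label{eq-rest}
\ee

Consider a junction whose bonds are all regular, and insert Eqs.~(\ref{eq-first}) and (\ref{eq-rest}) into Eq.~(\ref{eq-network}). In units of $t_*$, its energy in the trial state is
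\be
\sum_{e,e'}(1+F)_{ee'}\langle A_e\Omega|A_{e'}\Omega\rangle
+2\,{\rm Re}\sum_e\langle A_e\Omega|r_e\rangle+O(\nu^{16/5})
=\sum_e\|A_e\Omega\|^2+O(\nu^{16/5}),
\ee
with the sums running over the junction. The terms with $e\ne e'$ vanish because $\Omega$ has a definite particle number on each wire. There are at most $C\ell V/s+o(V)\le C\nu V+o(V)$ other junctions. Each contributes $O(\nu^3)$, by Eqs.~(\ref{eq-sum}) and (\ref{eq-rest}). Summing over junctions and using Eq.~(\ref{eq-Omega}) proves Eq.~(\ref{eq-upper}).

We turn to the occupation numbers, Eq.~(\ref{eq-general}). The claim is trivial unless $\delta+\Lambda^{-1}$, and with it $\nu$, is small. We first show that the Fermi seas of the wires are almost intact. Under the energy assumption in Eq.~(\ref{eq-general}), the bound (\ref{eq-master}) gives $\Delta\le C\delta\nu^3$. Inside the sea $\varepsilon_F-\varepsilon_k\ge(4/\pi^2)k_F(k_F-|k|)$. Splitting the integral at $k_F-|k|=k_F\delta^{1/2}$, we find
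\be
\int_{-k_F}^{k_F}\frac{dk}{2\pi}\,(1-n_k)\le C\delta^{1/2}\nu .
\label{eq-holes}
\ee
The density of fermions outside the sea is the same, since $\int_kn_k\to\nu$. On the lattices (\ref{eq-lattice}) the modes with $|k|<k_F$ on all wires make up the strips around the entire moat. Thus nearly all fermion modes along the moat are singly occupied.

To express this in real space, let $K_{xy}=\sin[k_F(x-y)]/\pi(x-y)$ be the projector on the sea of an infinite wire. Write $c_x=c_x^<+c_x^>$ with $c_x^<=\sum_yK_{xy}c_y$, and define the local density of defects and its sum over the original sites,
\be
\eta_x=\|c_x^>\Psi\|^2+\|c_x^{<\dagger}\Psi\|^2,\qquad \eta=\sum_x\eta_x .
\ee
Here $\|c_x^{<\dagger}\Psi\|^2=\nu-\|c_x^<\Psi\|^2$. Parseval's formula, the edge estimate (\ref{eq-edge}) with $K$ in place of $v$, and Eq.~(\ref{eq-holes}) give
\be
\eta\le C\delta^{1/2}\nu V+o(V).
\label{eq-eta}
\ee

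Next we bound the coherence along a wire in terms of the defects, for an arbitrary state. The mechanism is the orthogonality catastrophe \cite{Anderson} caused by the string. For $x<y$ on one wire $b_x^\dagger b_y=c_x^\dagger S_Ic_y$, where $S_I$ is the particle parity of the interval $I=[x,y)$. We use the standard decomposition for a pair of projectors \cite{Halmos}. Let $\lambda_i$ and $\chi_i$ be the eigenvalues and orthonormal eigenvectors of the matrix $K$ restricted to $I$. Fix a small $\beta>0$, and for each $\lambda_i\in[\beta,1-\beta]$ put
\be
f_i=K\chi_i/\sqrt{\lambda_i},\qquad f_i'=(1-K)\chi_i/\sqrt{1-\lambda_i}.
\ee
These orbitals are orthonormal. The plane spanned by $f_i$ and $f_i'$ is invariant both under $K$ and under restriction to $I$. Let $\Pi$ project on the states in which all $f_i$ are filled and all $f_i'$ are empty. The operator $1-\Pi$ is at most the number of violated conditions. Since the $\chi_i$ form a basis on $I$,
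\be
\|(1-\Pi)\Psi\|^2\le\beta^{-1}\sum_{z\in I}\eta_z .
\label{eq-Pi}
\ee

The string $S_I$ factorizes over the planes and their orthogonal complement, and it conserves the particle number in each plane. Its factor in plane $i$ has expectation $1-2\lambda_i$ when only $f_i$ is filled, and equals $1$ when the plane is empty. Expand $c_x^<$ and $c_y^<$, whose orbitals have norm $\nu^{1/2}$, over the $f_i$ and the complement. In $\Pi\,c_x^{<\dagger}S_Ic_y^<\,\Pi$ only the diagonal terms survive, and each contains all the factors $1-2\lambda_i$ except at most one. The Cauchy-Schwarz inequality then gives
\be
\big\|\Pi\,c_x^{<\dagger}S_Ic_y^<\,\Pi\big\|\le\nu\exp\Big[\max h-\sum_ih(\lambda_i)\Big]
\label{eq-product}
\ee
for any Lipschitz function $h$ supported in $[\beta,1-\beta]$ with $0\le h(\lambda)\le-\ln|1-2\lambda|$.

The sum is evaluated with a theorem of Landau and Widom \cite{LW}. It concerns the integral operator with kernel $\sin[\pi(t-t')]/\pi(t-t')$ on an interval of length $X\to\infty$. For fixed $0<\lambda<1$, the number of its eigenvalues above $\lambda$ is
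\be
X+\frac{1}{\pi^2}\,\ln\frac{1-\lambda}{\lambda}\,\ln X+o(\ln X).
\ee
Hence the sum of $h$ over its eigenvalues, divided by $\ln X$, tends to $\pi^{-2}\int_0^1h(\lambda)\,d\lambda/[\lambda(1-\lambda)]$. For $h=-\ln|1-2\lambda|$ this expression equals $1/2$. As $4\theta<1/2$, we can fix $\beta$ and an admissible $h$ for which it exceeds $4\theta$.

To pass to the lattice, regard $K$ on $I$ as an integral operator with a piecewise constant kernel. It differs pointwise by $O(\nu^2)$ from the continuous sine kernel, which corresponds to $X=\nu|I|$. For $|I|\le2\nu^{-3/2}$ the two operators differ in norm by $O(\nu^{1/2})$, and so do their ordered eigenvalues. Only $O(\ln X)$ eigenvalues lie near the support of $h$, so the sum changes by $O(\nu^{1/2}\ln X)$. For small $\nu$ the right side of Eq.~(\ref{eq-product}) is therefore at most $C\nu(1+\nu|I|)^{-4\theta}$; for bounded $X$ this holds simply because $h\ge0$. Restoring the terms with $1-\Pi$, by Eq.~(\ref{eq-Pi}), and those with $c^>$, we get
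\be
|\langle b_x^\dagger b_y\rangle|\le\frac{C\nu}{(1+\nu|x-y|)^{4\theta}}
+C\nu\Big(\sum_{z\in I}\eta_z\Big)^{1/2}
+\sqrt{\nu\eta_x}+\sqrt{\nu\eta_y}+\sqrt{\eta_x\eta_y}
\label{eq-decay}
\ee
for $|x-y|\le2\nu^{-3/2}$, including $x=y$.

This bound along the wires suffices to control the largest eigenvalue $N_0$ of the full one-body density matrix. Indeed, the norm of a positive matrix is at most the sum of the norms of its diagonal blocks. Set $X=\delta^{-1/4}\le\nu^{-1/2}$, and cut the wires into $\mathcal N\le\nu V/X+W$ blocks of at most $\lceil X/\nu\rceil$ consecutive sites. By Eq.~(\ref{eq-decay}), a block with total defect number $\eta_B$ has norm at most $C(X^{1-4\theta}+X\eta_B^{1/2}+\eta_B)$. Thus every state obeys
\be
N_0\le C\left[\mathcal N X^{1-4\theta}+X(\mathcal N\eta)^{1/2}+\eta\right].
\label{eq-N0}
\ee
With Eq.~(\ref{eq-eta}) the right side is at most $CN(\delta^\theta+\delta^{1/8})+o(V)$. This proves $N_0/N\le C\delta^\theta$.

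It remains to exclude a condensate spread over many orbitals. We convert such a state into a mixture of ordinary condensates by measuring a small part of it, a device known from quantum de Finetti theorems \cite{deFinetti}. Regard the hard-core space as a subspace of the bosonic Fock space, and let $a_i$ annihilate the orbital with occupation $\gamma_i$. A beam splitter transfers each particle, with probability $q=1/\Lambda$, to an initially empty copy of the lattice with operators $d_i$. The remaining particles still obey the hard-core constraint, and
\be
\langle d_i^\dagger a_i\rangle=\sqrt{q(1-q)}\,\gamma_i,\qquad \langle d_id_i^\dagger\rangle=1+q\gamma_i .
\ee
Measure the copy in the coherent states $|z\rangle$. Denote by $\langle\cdot\rangle_z$ the resulting state of the original lattice, and by $\mathbb E$ the average over outcomes. The two quantities above equal $\mathbb E\,z_i^*\langle a_i\rangle_z$ and $\mathbb E\,|z_i|^2$. In any state $\sum_i|\langle a_i\rangle|^2\le N_0$. The Cauchy-Schwarz inequality now yields
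\be
\frac{1-q}{2}\,N_\Lambda\le\sum_i\frac{q(1-q)\gamma_i^2}{1+q\gamma_i}
\le\mathbb E\sum_i|\langle a_i\rangle_z|^2\le\mathbb E\,N_0(z).
\ee
Since $H$ is a one-body operator, the state averaged over outcomes has energy $(1-q)\langle H\rangle$ and filling $(1-q)\nu$. At that filling it satisfies the energy assumption with $\delta$ replaced by $\delta+Cq$, and so it obeys Eq.~(\ref{eq-eta}). Apply Eq.~(\ref{eq-N0}), with these parameters, to each outcome. Its right side is concave in $\eta$, and $\eta$ is linear in the density matrix. Jensen's inequality gives $\mathbb E\,N_0(z)\le C(\delta+q)^\theta N+o(V)$, which completes the proof of Eq.~(\ref{eq-general}).

Two consequences follow at once. On the periodic lattices the ground state energy per site is convex in $\nu$. Difference quotients of Eq.~(\ref{eq-energy}) with step $\nu^{11/10}$ then show that both one-sided chemical potentials equal $\pi^2t_*\nu^2[1+O(\nu^{1/10})]$. Any jump of the chemical potential is thus small compared with the Fermi energy. In the equivalent spin-$\frac12$ XY antiferromagnet, the magnetization approaches saturation as a square root with an exactly known amplitude, even in three dimensions. Also, Eq.~(\ref{eq-general}) refers only to the energy. Its conclusion therefore holds for the ground states of any perturbed hopping matrix within $\delta t_*\nu^2$ in norm, with $\delta\ge\nu^{1/5}$, even if the perturbation bends the moat.

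In summary, on lattices with the polygonal and polyhedral moats of Eq.~(\ref{eq-lattice}), dilute hard-core bosons acquire the equation of state of free fermions, and their condensate fraction tends to zero. For these lattices this establishes, in the dilute limit, the two central predictions of Ref.~\cite{SGK}. It also fixes the coefficient of the energy and extends both predictions to three dimensions and to disordered junctions. The fermions are those of the wires, and for real hopping our trial state is real, so neither flux attachment nor broken time-reversal symmetry is needed at this order. The exponents in the error terms are not expected to be optimal. At fixed $\nu$, fluctuation-induced couplings between parallel wires \cite{SFB} may well leave a small condensate, whose size Eq.~(\ref{eq-fraction}) limits.

\end{document}
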